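\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sh}{sh}

\title{A short proof of the greedy basis theorem in rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Li and Zelevinsky proved that the greedy elements of a rank~2 cluster algebra exist, are indecomposable positive elements, and form a basis that is independent of the initial cluster and contains all cluster monomials. We give a short, self-contained proof. The greedy recurrence follows from a strict inclusion between two subsets of a cyclic group, whose sizes are given by the cycle lemma. Invariance under mutation then follows from a degree count in one variable. We also recover the Dyck path formula.
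\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $b,c$. Define $x_m\in\Q(x_1,x_2)$ for $m\in\Z$ by
\[
x_{m-1}x_{m+1}=\begin{cases}1+x_m^b,& m\text{ odd},\\ 1+x_m^c,& m\text{ even}.\end{cases}
\]
The cluster algebra $\A$ is the ring generated by all the $x_m$. The pairs $\{x_m,x_{m+1}\}$ are its \emph{clusters}, and the elements $x_m^ix_{m+1}^j$ with $i,j\ge0$ are its \emph{cluster monomials}. A nonzero element of $\A$ is \emph{positive} if it is a Laurent polynomial with nonnegative integer coefficients in every cluster. A positive element is \emph{indecomposable} if it is not a sum of two positive elements.

Write $X=x_1^b$, $Y=x_2^c$ and $[n]_+=\max(n,0)$. For $a=(a_1,a_2)\in\Z^2$ put $x^{-a}=x_1^{-a_1}x_2^{-a_2}$. An element is \emph{pointed at $a$} if it equals $x^{-a}C$, where
\[
C=\sum_{p,q\ge0}\gamma(p,q)X^pY^q\in\Z[X,Y],\qquad \gamma(0,0)=1.
\]
It is \emph{greedy at $a$} if, in addition, it lies in $\A$ and for all $(p,q)\neq(0,0)$
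\begin{equation}\label{eq:greedy}
\begin{aligned}
\gamma(p,q)=\max\bigg(&\sum_{k=1}^p(-1)^{k-1}\gamma(p-k,q)\binom{a_2-cq+k-1}{k},\\
&\sum_{k=1}^q(-1)^{k-1}\gamma(p,q-k)\binom{a_1-bp+k-1}{k}\bigg).
\end{aligned}
\end{equation}
Here $\binom nk=0$ unless $0\le k\le n$.

\begin{theorem}[{Lee--Li--Zelevinsky \cite[Theorem 1.7]{LLZ}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] For each $a\in\Z^2$ there is a unique greedy element $x[a]\in\A$ at $a$.
\item[(b)] Every greedy element is an indecomposable positive element.
\item[(c)] The greedy elements form a $\Z$-basis of $\A$.
\item[(d)] This basis is independent of the choice of initial cluster.
\item[(e)] This basis contains all cluster monomials.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Sherman and Zelevinsky \cite{SZ} showed that the indecomposable positive elements form a basis when $bc\le4$. They conjectured Theorem~\ref{thm:main} in an unpublished sequel. The proof in \cite{LLZ} defines $x[a]$ as a sum over compatible pairs on a maximal Dyck path. Its longest step \cite[\S3]{LLZ} proves that this sum is invariant under mutation, by cutting the ``remote shadows'' on two different Dyck paths into pieces and constructing a bijection that preserves compatibility. Next comes a support bound with six cases \cite[\S4]{LLZ}. The recurrence \eqref{eq:greedy} is deduced from these two results by a further case analysis \cite[\S5]{LLZ}. Rupel \cite{R} extended this method to generalized cluster algebras, and Burcroff, Lee and Mou \cite{BLM1,BLM2} developed it further.

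I know of two other approaches. Lee, Li, Rupel and Zelevinsky \cite{LLRZ} use support and divisibility conditions to prove existence and mutation invariance for a linear, quantum version of \eqref{eq:greedy}. Their method does not give positivity. Cheung et al.\ \cite{CGM} identify the greedy basis with the theta basis of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. Positivity of the theta basis rests on the positivity theorem for scattering diagrams, and the identification in \cite{CGM} uses Theorem~\ref{thm:main}. Tang's recent preprint \cite{T} on quantum positivity for $b\mid c$ or $c\mid b$ builds on these works and on the cohomology of quiver moduli.

\subsection*{What is new}
The contribution of this paper is a simpler proof of the whole of Theorem~\ref{thm:main}, for all $b,c$. It assumes no result from the literature, not even the Laurent phenomenon. There are two simplifications.

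\begin{enumerate}
\item We replace the Dyck path by a model on $\Z/a_1a_2\Z$ in which the two shadows are subsets of \emph{the same set}. The inequality that decides the maximum in \eqref{eq:greedy} then comes from a strict inclusion of one shadow in the other (Lemma~\ref{lem:key}). This proves \eqref{eq:greedy} directly, for all $a_1,a_2>0$ at once, without using mutation invariance.
\item We deduce mutation invariance afterwards, from the same inequality and the fact that a nonzero multiple of $(1+x_1^b)^k$ has two exponents at least $bk$ apart (Proposition~\ref{prop:reflect}).
\end{enumerate}

Remote shadows, the bijection between them, and the case analyses of \cite[\S\S4--5]{LLZ} are not needed. The proof occupies Sections~\ref{sec:prelim}--\ref{sec:proof} and also yields Propositions~1.6 and~1.8 of \cite{LLZ}. Section~\ref{sec:dyck}, which is not needed for Theorem~\ref{thm:main}, shows that our model is equivalent to compatible pairs and so recovers \cite[Theorem 1.11]{LLZ}.

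Several ideas are borrowed. Shadows, and the observation that choices outside a shadow are free, come from \cite{LLZ}. Pairs with one set inside the shadow of the other also occur in the tight gradings of \cite{BLM1,BLM2}. The principle that support and divisibility determine a greedy element comes from \cite{LLRZ}. Lemma~\ref{lem:cycle} is a form of the cycle lemma of Dvoretzky and Motzkin \cite{DM}. Section~\ref{sec:prelim} is standard (see \cite{BFZ}, \cite[\S\S2, 6]{LLZ} and \cite[\S2]{R}) and is proved here for completeness.

Throughout, ``by symmetry'' refers to the relabelling $x_m\leftrightarrow x_{3-m}$, which exchanges $(b,a_1,X,p)$ with $(c,a_2,Y,q)$.

\section{Preliminaries}\label{sec:prelim}

Every cluster freely generates the field $\Q(x_1,x_2)$, and the exchange relations are symmetric about each index $k$. So the field has involutions $\sigma_k$ with $\sigma_k(x_m)=x_{2k-m}$. The group $W=\langle\sigma_1,\sigma_2\rangle$ preserves $\A$ and acts transitively on the clusters.

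Put $L_m=\Z[x_m^{\pm1},x_{m+1}^{\pm1}]$ and $\B=L_0\cap L_1\cap L_2$. The ring $\B$ contains $x_0=(1+X)/x_2$, $x_1$, $x_2$ and $x_3=(1+Y)/x_1$. Hence it contains the pointed elements
\[
z[a]=x^{-a}(1+X)^{[a_2]_+}(1+Y)^{[a_1]_+}=x_0^{[a_2]_+}x_1^{[-a_1]_+}x_2^{[-a_2]_+}x_3^{[a_1]_+}.
\]
An element of $L_1$ is rewritten in the cluster $\{x_2,x_3\}$ by
\begin{equation}\label{eq:subst}
\sum_iP_i(x_2)\,x_1^i=\sum_iP_i(x_2)(1+Y)^i\,x_3^{-i}.
\end{equation}
This and its symmetric counterpart give the following divisibility property.
\begin{itemize}
\item[(D)] Let $x\in\B$ and $k>0$. Then $(1+Y)^k$ divides the coefficient of $x_1^{-k}$ in $x$, and $(1+X)^k$ divides the coefficient of $x_2^{-k}$ in $x$.
\end{itemize}

\begin{lemma}\label{lem:basis}
We have $\A=\B$. If $y[a]\in\B$ is pointed at $a$ for each $a\in\Z^2$, and $y[a]=z[a]$ for $a\notin\Z_{>0}^2$, then the $y[a]$ form a $\Z$-basis of $\B$.
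\end{lemma}

\begin{proof}
We prove the second statement first. In a nontrivial linear combination of the $y[a]$, choose a term with $a_1+a_2$ maximal. Its monomial $x^{-a}$ cannot cancel, so the $y[a]$ are independent.

Let $x\in\B$. Subtracting a multiple of $y[a]$ removes the monomial $x^{-a}$ from $x$ and otherwise changes only monomials of larger total degree. Working upwards in degree, we remove all monomials with two negative exponents in finitely many steps. In what remains, the coefficient of $x_1^{-k}$ for $k>0$ is a polynomial in $x_2$, so by (D) it lies in $(1+Y)^k\Z[x_2]$. Thus the terms with a negative power of $x_1$ add up to an element of $\Z[x_2,x_3]$. Likewise those with a negative power of $x_2$ add up to an element of $\Z[x_0,x_1]$. The other terms lie in $\Z[x_1,x_2]$. These three rings are spanned by elements $z[a]$ with $a\notin\Z_{>0}^2$, so the $y[a]$ span $\B$.

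Taking $y[a]=z[a]$ gives $\B=\Z[x_0,x_1,x_2,x_3]\subseteq\A$. The identity
\[
x_4=x_0x_3^b-\frac{(1+x_2^c)^b-1}{x_2}
\]
shows that $x_4\in\B$, so $\sigma_2$ preserves $\B$. By symmetry so does $\sigma_1$. Hence $\B$ contains every $x_m$.
\end{proof}

We now restate the recurrence. Given $a\in\Z^2$ and any $C=\sum\gamma(p,q)X^pY^q\in\Z[X,Y]$, there are unique integers $d(p,q)$ and $e(p,q)$ such that, in $\Z[[X,Y]]$,
\begin{equation}\label{eq:de}
C=\sum_{p,q\ge0}d(p,q)X^pY^q(1+Y)^{[a_1-bp]_+}=\sum_{p,q\ge0}e(p,q)X^pY^q(1+X)^{[a_2-cq]_+}.
\end{equation}
For every integer $n$ we have $(1+t)^{-[n]_+}=1+\sum_{k\ge1}(-1)^k\binom{n+k-1}{k}t^k$. So the two sums in \eqref{eq:greedy} are $\gamma(p,q)-e(p,q)$ and $\gamma(p,q)-d(p,q)$, and \eqref{eq:greedy} is equivalent to
\begin{equation}\label{eq:min}
\min\big(d(p,q),e(p,q)\big)=0\qquad\text{for all }(p,q)\ne(0,0).
\end{equation}
Put
\[
M(i,j)=x_1^ix_2^j(1+Y)^{[-i]_+}=x_1^{[i]_+}x_3^{[-i]_+}x_2^j\in L_1\cap L_2.
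\]
The first expansion in \eqref{eq:de} reads
\begin{equation}\label{eq:M}
x^{-a}C=\sum_{p,q\ge0}d(p,q)\,M(bp-a_1,\,cq-a_2).
\end{equation}
We shall use two consequences.
\begin{itemize}
\item[(F)] If $d$ and $e$ have finite support, then $x^{-a}C\in\A$.
\item[(P)] If $x^{-a}C$ is positive, then $d,e\ge0$.
\end{itemize}
For (F), the element lies in $L_1\cap L_2$ by \eqref{eq:M} and in $L_0$ by symmetry, so Lemma~\ref{lem:basis} applies. For (P), we have $d(p,q)=\gamma(p,q)$ when $bp\ge a_1$. When $bp<a_1$, \eqref{eq:subst} shows that $d(p,q)$ is the coefficient of $x_2^{cq-a_2}x_3^{a_1-bp}$ in the cluster $\{x_2,x_3\}$. The argument for $e$ is symmetric.

\section{Construction of the greedy elements}\label{sec:model}

Let $a_1,a_2>0$, and put
\[
N=a_1a_2,\qquad U=a_2\Z,\qquad V=a_1\Z-1.
\]
For an $N$-periodic set $E\subseteq\Z$, let $\#E$ be its number of points per period. Thus $\#U=a_1$ and $\#V=a_2$. We consider pairs of $N$-periodic sets $S\subseteq U$ and $T\subseteq V$, and always write $q=\#S$ and $p=\#T$. Call a nonempty interval of integers $[u,v]$
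\begin{align*}
\text{\emph{$S$-full}}&\quad\text{if }\ ca_1\,|S\cap[u,t]|\ge t-u+1\ \text{ for all }t\in[u,v],\\
\text{\emph{$T$-full}}&\quad\text{if }\ ba_2\,|T\cap[t,v]|\ge v-t+1\ \text{ for all }t\in[u,v].
\end{align*}
The \emph{shadow} $\sh(S)$ is the union of the $S$-full intervals, and $\sh(T)$ is the union of the $T$-full intervals. The pair $(S,T)$ is \emph{admissible} if no interval is both $S$-full and $T$-full.

Informally, $ca_1$ cars enter a circular street of $N$ places at each point of $S$ and drive to the right, each parking in the first free place. They occupy $\sh(S)$. For $T$, there are $ba_2$ cars at each point and they drive to the left.

An $S$-full interval begins at a point of $S$, and its initial segments are $S$-full. A $T$-full interval ends at a point of $T$, and its final segments are $T$-full. Our symmetry acts on the model by $t\mapsto-1-t$ and exchanges the roles of $S$ and $T$.

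\begin{lemma}\label{lem:cycle}\leavevmode
\begin{enumerate}
\item[(i)] Each residue class modulo $a_1$ has exactly $[a_2-cq]_+$ points per period outside $\sh(S)$. In particular $\#\sh(S)=\min(N,ca_1q)$.
\item[(ii)] If $cq\ge a_2$, there is $u\in S$ such that $[u,v]$ is $S$-full for all $v\ge u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $f\colon\Z\to\Z$ by $f(0)=0$ and
\[
f(t)-f(t-1)=\begin{cases}1-ca_1,&t\in S,\\ 1,&t\notin S.\end{cases}
\]
Then $f(t)\equiv t\pmod{a_1}$, and $f(t+N)=f(t)+h$ with $h=a_1(a_2-cq)$. An interval $[u,v]$ is $S$-full exactly when $f\le f(u-1)$ on $[u,v]$. Taking $u-1$ to be a maximum point of $f$ on $[s,v-1]$, we see that
\begin{equation}\label{eq:record}
\text{if $s<v$ and $f(s)\ge f(v)$, then $[u,v]$ is $S$-full for some $u$ with $s<u\le v$.}
\end{equation}
Hence $v\notin\sh(S)$ if and only if $v$ is a \emph{record}, meaning that $f(v)>f(s)$ for all $s<v$.

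If $h\le0$, there are no records, which gives (i). Also $f$ attains a maximum on $\Z_{\ge0}$ at some point $u-1$, which gives (ii).

If $h>0$, then $f(t)\to\pm\infty$ as $t\to\pm\infty$. Since $f$ rises only by steps of $1$, it maps the records bijectively onto $\Z$. This induces a bijection from the records modulo $N$ to $\Z/h\Z$ that preserves residues modulo $a_1$. So each residue occurs $h/a_1=a_2-cq$ times.
\end{proof}

By symmetry, and because $U$ is a residue class modulo $a_2$,
\begin{equation}\label{eq:shT}
\#\big(U\setminus\sh(T)\big)=[a_1-bp]_+,\qquad \#\sh(T)=\min(N,ba_2p).
\end{equation}

\begin{lemma}\label{lem:key}
If $(S,T)\ne(\emptyset,\emptyset)$ is admissible and $S\subseteq\sh(T)$, then $ca_1q<ba_2p$.
\end{lemma}

\begin{proof}
We may assume $q>0$. Each $u\in S$ lies in $\sh(T)$, so it begins a $T$-full interval $[u,v_u]$. This interval is not $S$-full. Hence $cq<a_2$ by Lemma~\ref{lem:cycle}(ii). Moreover every $S$-full interval $[u,t]$ has $t<v_u$, and therefore $[u,t+1]\subseteq\sh(T)$. So $\sh(T)$ contains both $\sh(S)$ and $\sh(S)+1$. Since $0<\#\sh(S)<N$, some $t\in\sh(S)$ has $t+1\notin\sh(S)$. Thus $\sh(S)\subsetneq\sh(T)$, and
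\[
ca_1q=\#\sh(S)<\#\sh(T)\le ba_2p.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:exist}
For each $a\in\Z^2$ there is a unique greedy element $x[a]$. If $a\notin\Z_{>0}^2$, it is $z[a]$. If $a\in\Z_{>0}^2$, it is $x^{-a}C$ with
\[
C=\sum_{(S,T)\ \mathrm{admissible}}X^{\#T}Y^{\#S}.
\]
In the latter case $d,e\ge0$, and for $(p,q)\ne(0,0)$
\begin{equation}\label{eq:sep}
d(p,q)\neq0\ \Longrightarrow\ ca_1q<ba_2p,\qquad\quad e(p,q)\ne0\ \Longrightarrow\ ca_1q>ba_2p.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness holds because \eqref{eq:greedy} determines $\gamma$ recursively. If $a_2\le0$, then for $z[a]$ the function $d$ vanishes away from $(0,0)$ and $e=\gamma\ge0$, so \eqref{eq:min} holds. The case $a_1\le0$ is symmetric.

Let $a_1,a_2>0$. The constant term of $C$ is $1$. Every $T$-full interval lies in $\sh(T)$, and whether an interval is $S$-full depends only on its intersection with $S$. So $(S,T)$ is admissible if and only if $(S\cap\sh(T),T)$ is. By \eqref{eq:shT}, summing over the free part $S\setminus\sh(T)$ contributes the factor $(1+Y)^{[a_1-bp]_+}$. Comparing with \eqref{eq:de}, we find that $d(p,q)$ is the number of admissible pairs with $\#T=p$, $\#S=q$ and $S\subseteq\sh(T)$. By symmetry, $e(p,q)$ counts those with $T\subseteq\sh(S)$ instead.

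Thus $d$ and $e$ are nonnegative and have finite support, and $x^{-a}C\in\A$ by (F). Lemma~\ref{lem:key} and its symmetric counterpart give \eqref{eq:sep}, which implies \eqref{eq:min}.
\end{proof}

For example, take $b=c=2$ and $a=(3,2)$. Modulo $6$ we have $U=\{0,2,4\}$ and $V=\{2,5\}$. The sets $T=\{2\}$, $\{5\}$, $\{2,5\}$ have shadows $\{5,0,1,2\}$, $\{2,3,4,5\}$, $\Z/6\Z$. Every interval that begins in $S$ is $S$-full, so here admissibility means $S\cap\sh(T)=\emptyset$. Hence $C=(1+Y)^3+2X(1+Y)+X^2$, the numerator of $x_5$.

\section{Invariance under mutation}\label{sec:reflect}

\begin{proposition}\label{prop:reflect}
For all $(a_1,a_2)\in\Z^2$,
\[
\sigma_2\,x[a_1,a_2]=x\big[b[a_2]_+-a_1,\ a_2\big],\qquad \sigma_1\,x[a_1,a_2]=x\big[a_1,\ c[a_1]_+-a_2\big].
\]
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $\sigma_2$. Note that $\sigma_2M(i,j)=M(-i,j)$. If $a_2\le0$, then $x[a]=M(-a_1,-a_2)$ and we are done. Let $a_2>0$, and consider the cone
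\[
\Delta_a=\Big\{(i,j)\in\Z^2:\ j<0,\quad \frac{a_1}{a_2}\,j<i<\frac{a_1}{a_2}\,j-bj\Big\}.
\]
We claim that
\begin{equation}\label{eq:cone}
x[a]\ \in\ \sum_{p=0}^{a_2}\binom{a_2}{p}M(bp-a_1,-a_2)+\operatorname{span}_{\Z}\{M(i,j):(i,j)\in\Delta_a\}.
\end{equation}
If $a_1\le0$, then $x[a]=z[a]$ equals the first sum. If $a_1>0$, we use \eqref{eq:M}. By \eqref{eq:sep} we have $e(p,0)=0$ for $p>0$, so setting $Y=0$ in \eqref{eq:de} gives $d(p,0)=\binom{a_2}{p}$. Now suppose $q>0$ and $d(p,q)\ne0$. Since $d\ge0$, we have $\gamma(p,q)>0$. By the second expansion in \eqref{eq:de}, there is $p'$ with $e(p',q)\neq0$ and $p\le p'+[a_2-cq]_+$. The two parts of \eqref{eq:sep} now give
\[
\frac{ca_1q}{a_2}<bp<\frac{ca_1q}{a_2}+b[a_2-cq]_+.
\]
This forces $cq<a_2$, and subtracting $a_1$ shows that $(bp-a_1,cq-a_2)\in\Delta_a$. So \eqref{eq:cone} holds.

Put $a'=(ba_2-a_1,a_2)$. The reflection $(i,j)\mapsto(-i,j)$ carries $\Delta_{a'}$ onto $\Delta_a$. It also carries the first sum in \eqref{eq:cone} for $a'$ to the one for $a$, via $p\mapsto a_2-p$. Hence
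\[
y=x[a]-\sigma_2\,x[a']\in\A
\]
is a linear combination of elements $M(i,j)$ with $(i,j)\in\Delta_a$. Suppose $y\ne0$, and let $j=-k<0$ be the least second index that occurs. The lowest term of $M(i,j)$ in $x_2$ is $x_1^ix_2^j$. So the coefficient of $x_2^{-k}$ in $y$ is a nonzero Laurent polynomial in $x_1$ whose exponents lie in an open interval of length $bk$. By (D) it is divisible by $(1+x_1^b)^k$, which is impossible. Thus $y=0$, and applying $\sigma_2$ gives $\sigma_2\,x[a]=x[a']$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (a) is Proposition~\ref{prop:exist}. Part (c) follows from it and Lemma~\ref{lem:basis}.

By Proposition~\ref{prop:reflect}, the group $W$ permutes the greedy elements. Every cluster has the form $\{gx_1,gx_2\}$ with $g\in W$. Since $g$ preserves the exchange relations, the greedy elements defined from the initial cluster $(gx_1,gx_2)$ are the $g\,x[a]$. The order of the two variables does not matter, because \eqref{eq:greedy} is symmetric. This proves (d). Every cluster monomial has the form $g(x_1^ix_2^j)=g\,x[-i,-j]$ with $i,j\ge0$, which proves (e).

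By Proposition~\ref{prop:exist}, all greedy elements have nonnegative coefficients in $\{x_1,x_2\}$. By (d), the same holds in every cluster, so they are positive. Finally, suppose $x[a]=y+y'$ with $y,y'$ positive. Then $y=x^{-a}C$ and $y'=x^{-a}C'$ with $C,C'\in\Z_{\ge0}[X,Y]$, and we may assume that $C$ has constant term $0$. Choose a monomial $X^pY^q$ of least total degree in $C$. Both numbers $d(p,q)$ and $e(p,q)$ for $C$ equal its coefficient, so they are positive. The corresponding numbers for $C'$ are nonnegative by (P). Since $d$ and $e$ depend linearly on the polynomial, this contradicts \eqref{eq:min} for $C+C'$. This proves (b). \qed

\section{Complement: the Dyck path formula}\label{sec:dyck}

Let $\mathcal D$ be the highest lattice path from $(0,0)$ to $([a_1]_+,[a_2]_+)$ that never goes above the diagonal, read cyclically. Let $S$ be a set of its horizontal edges and $T$ a set of its vertical edges. The pair $(S,T)$ is \emph{compatible} \cite[Definition 1.10]{LLZ} if, for all $u\in S$ and $v\in T$, the subpath from $u$ to the next occurrence of $v$ (both included) has
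\begin{itemize}
\item a nonempty proper initial segment $P$ with exactly $c|P\cap S|$ vertical edges, or
\item a nonempty proper final segment $Q$ with exactly $b|Q\cap T|$ horizontal edges.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.11]{LLZ}}]
For all $a\in\Z^2$ we have $x[a]=x^{-a}\sum X^{|T|}Y^{|S|}$, where the sum is over the compatible pairs $(S,T)$ on $\mathcal D$.
\end{theorem}

\begin{proof}
If $a\notin\Z_{>0}^2$, every pair is compatible and the right side is $z[a]$. Let $a_1,a_2>0$. Extend $\mathcal D$ periodically. Identify its $i$th horizontal edge with $(i-1)a_2\in U$ and its $j$th vertical edge with $ja_1-1\in V$. We show that compatible pairs are the same as admissible pairs.

The $j$th vertical edge has abscissa $\lceil ja_1/a_2\rceil$, so it follows the $i$th horizontal edge exactly when $(i-1)a_2\le ja_1-1$. Thus the path lists the points of $U$ and $V$ in increasing order, with $U$ first in case of a tie. As an initial segment $P$ grows from $u\in S$, the difference between $c|P\cap S|$ and its number of vertical edges starts at $c$. It decreases only at vertical edges, and then by $1$. Final segments behave symmetrically. So $(S,T)$ is incompatible exactly when there are $u\in S$ and $v\in T$ with $u\le v<u+N$ such that
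\begin{equation}\label{eq:bad}
\begin{aligned}
c\,|S\cap[u,w]|&>|V\cap[u,w]|&&\text{for all $w\in V$ with $u\le w<v$},\\
b\,|T\cap[w,v]|&>|U\cap[w,v]|&&\text{for all $w\in U$ with $u<w\le v$}.
\end{aligned}
\end{equation}

Suppose such $u,v$ exist. Let $t\in[u,v]$, and let $k$ be the number of $w\in V$ with $u\le w<t$. Then $t-u+1\le(k+1)a_1$. Also $c|S\cap[u,t]|\ge k+1$, by \eqref{eq:bad} for the last such $w$, or because $u\in S$ if $k=0$. So $[u,v]$ is $S$-full. By symmetry it is $T$-full, and $(S,T)$ is not admissible.

Conversely, let $[u,v]$ be a shortest interval that is both $S$-full and $T$-full. Then $u\in S$, $v\in T$, and no proper final segment of $[u,v]$ is $S$-full. In particular $v<u+N$, since otherwise $[u+N,v]$ would be $S$-full as a translate of $[u,v-N]$. Suppose the first line of \eqref{eq:bad} fails at $w$. With $f$ as in Lemma~\ref{lem:cycle}, and using $w\in V$, we get
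\[
f(w)-f(u-1)\ \ge\ w-u+1-a_1|V\cap[u,w]|\ >\ -a_1.
\]
Hence $f(v)\le f(u-1)<f(w)+a_1$. Since $f(v)\equiv f(w)\pmod{a_1}$, it follows that $f(v)\le f(w)$. By \eqref{eq:record}, some proper final segment of $[u,v]$ is $S$-full, a contradiction. So the first line of \eqref{eq:bad} holds. The second holds by symmetry, and $(S,T)$ is incompatible.
\end{proof}

\end{document}
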